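\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fine}{\begin{flushright}$\square$\end{flushright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{The characteristic classes of homotopy commutative algebras\\ and the Morita classes of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Kontsevich's characteristic classes of a finite-dimensional homotopy commutative algebra with scalar product vanish on all Morita classes, and on every other homology class of $\Out(F_n)$ built from a Morita trace. Hence they do not span the even cohomology of $\Out(F_n)$, and they are zero in positive degree for $n\leq 6$. The traces themselves need not vanish.
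\end{abstract}

\section{Introduction}

Let $\Out(F_n)$ be the group of outer automorphisms of the free group of rank $n$.

M. Kontsevich (\cite{K1}, \cite{K2}) attached characteristic classes to finite-dimensional $\mathbb{Z}/2$-graded homotopy algebras with an invariant scalar product. For homotopy Lie algebras they extend the weight systems of metric Lie superalgebras, which do not span all weight systems by a theorem of Vogel (\cite{Vo}). For homotopy associative algebras they live on the moduli spaces of curves, and one-dimensional algebras already give the polynomials in the $\kappa$ classes (\cite{Ig}, \cite{Mn}).

For homotopy commutative algebras the classes lie in the even cohomology of $\Out(F_n)$. To our knowledge it was not known whether they span it, or whether they reach its first nonzero group of positive degree, $H^4(\Out(F_4))$.

We answer both questions in the negative. The classes of any such algebra vanish on the Morita classes, on the generalized Morita classes, and on every class obtained by pairing a Morita trace with an arbitrary cocycle. The precise statements are Theorems \ref{van} and \ref{span}.

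\noindent The traces themselves can be nonzero (Proposition \ref{ex}), so the construction does give nontrivial classes for graphs with leaves. We do not prove that all classes of positive degree vanish in every rank; this is left as Conjecture \ref{conj}.

The proof has two ingredients. Each trace gives the algebra the structure of a metric $m$-Lie superalgebra in the sense of Filippov (\cite{Fi}), and a nonzero class would produce a simple summand. On the other hand, the Jacobian matrix of the structure has square zero in certain spin representations, which imposes a relation on the traces. Results of Kac (\cite{Ka}) and of Cantarini and Kac (\cite{CK}) then show that no simple summand satisfies this relation.

The traces and their classes are due to Morita (\cite{M1}, \cite{M2}, \cite{M3}). They were described by graphs and generalized in \cite{CV2}, \cite{CKV} and \cite{CHKV}. We use the refinement of the trace with values in cyclic words found in \cite{AT} and \cite{ES}. A related unimodularity condition, for cochains of manifolds, is studied by Braun and Lazarev in \cite{BL}.

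\section{Homotopy commutative algebras and their classes\label{def}}

The ground field $K$ has characteristic zero. The classes commute with extension of scalars, so we take $K$ algebraically closed. Vector spaces are $\mathbb{Z}/2$-graded and $\Pi$ reverses parity. Commutators, derivations and symmetric powers $S^m$ follow the sign rule.

Let $V=V_0\oplus V_1$ be finite-dimensional, with a nondegenerate even form $\omega$ which is alternating on $V_0$ and symmetric on $V_1$. All contractions are made with $\omega$. Let $T$ be the completed tensor algebra of $V$, and $L\subset T$ the completed free Lie superalgebra.

We denote by $\fg=\prod_{w\geq0}\fg_w$ the Lie superalgebra of continuous derivations of $L$ that kill the element of $[V,V]$ dual to $\omega$. Here $\fg_w$ raises the length of words by $w$, and $\fg_0=\mathfrak{osp}(V)=S^2V$. Set $\fh=\prod_{w\geq1}\fg_w$. Every element of $\fg$ has a unique Hamiltonian (\cite{K1}): there is an isomorphism of $\fg$-modules
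\begin{equation}\label{ham}
(S^2L)_L\cong \fg ,
\end{equation}
which takes length $w+2$ to $\fg_w$. The subscript denotes coinvariants for the adjoint action.

\begin{definition}
A {\bf homotopy commutative algebra with scalar product} (briefly, an {\bf algebra}) is a triple $(V,\omega,D)$, where $D=D_1+D_2+\dots$ is an odd element of $\fh$ with $D^2=0$.
\end{definition}

\noindent This is a cyclic $C_\infty$ structure on $\Pi V^*$, and $D_w$ is dual to the operation $m_{w+1}$. As usual $m_1=0$; an algebra with a differential is first replaced by its minimal model.

Regard the Chevalley--Eilenberg cochains of $\fh$ as polynomial functions on $\Pi\fh$. Their differential is the vector field $Q$ with value $\frac12[X,X]$ at $X$. An algebra structure $D$ is therefore a point at which $Q$ vanishes.

A {\bf Lie graph} is an oriented graph whose vertices are at least trivalent and are labelled by elements of the cyclic Lie operad. A Lie graph with $a$ vertices defines an $a$-cochain of $\fh$ by contraction along the edges. This gives a map of complexes for every graded $V$ (see \cite{Ha}, \cite{HL} for the graded setting). By Kontsevich's theorem (\cite{K1}, \cite{CV1}), the cohomology of the complex of connected Lie graphs of rank $n$, in degree $a$, is
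$$
H_{2n-2-a}(\Out(F_n),\QQ).
$$
Coboundaries vanish at $D$, so the following definition makes sense.

\begin{definition}
The {\bf characteristic class} $Z^k_n(D)\in H^k(\Out(F_n),K)$ sends the class of a connected graph cocycle to the value of that cocycle at $D$.
\end{definition}

\noindent A cochain of odd degree is an odd function, so $Z^k_n(D)=0$ for odd $k$.

\section{Trace classes\label{tr}}

A Lie graph with $N$ unordered leaves, not necessarily connected, defines in the same way a $\fg_0$-equivariant cochain of $\fh$ with values in $S^NV$. Here $\fh$ acts trivially on $S^NV$. We call a cocycle in this graph complex a {\bf cocycle with $N$ leaves}.

Choose a homogeneous basis $x_i$ of $V$, with parities $p_i$. For $D\in\fh$ there are unique elements $J_{ij}\in T$ such that
$$
Dx_i=\sum_j J_{ij}\,x_j .
$$
We set
$$
\dv D=\sum_i(-1)^{p_i}J_{ii}.
$$
The {\bf Morita trace} $\Tr_N(D)$ is the image in $S^NV$ of the part of $\dv D$ of length $N$. It is a cocycle with one vertex and $N$ leaves (\cite{M1}, \cite{CV2}). It is identically zero for even $N$. From now on $N$ is odd and at least $3$.

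\begin{definition}
Let $\eta$ be a cocycle with $N$ leaves, and let $\langle\Tr_N,\eta\rangle$ be the cocycle obtained by joining its leaves to those of $\Tr_N$. A {\bf trace class} in $H_*(\Out(F_n),\QQ)$ is a linear combination of classes of connected cocycles of this form, for any values of $N$.
\end{definition}

For example, take a connected graph whose valences are odd and at least $3$, place a trace at each vertex, and contract along the edges. The result is a {\bf generalized Morita class}. Removing one vertex shows that it is a trace class. Two vertices joined by $2j+1$ edges give the {\bf Morita class}
$$
\mu_j\in H_{4j}(\Out(F_{2j+2}),\QQ).
$$

\section{Invariance formulas\label{inv}}

Fix an algebra $(V,\omega,D)$, and write $t=\Tr_N(D)$. This is an odd element of $S^NV$. Contracting it with $N-2$ vectors gives an element of $S^2V=\mathfrak{osp}(V)$. We call the endomorphisms of $V$ obtained in this way the {\bf inner maps}.

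The entry $J_{ij}$ has parity $p_i+p_j+1$. Applying $D$ to the formula for $Dx_i$, we find
\begin{equation}\label{chain}
D(J_{ik})=\sum_j(-1)^{p_i+p_j}J_{ij}J_{jk}.
\end{equation}

\begin{proposition}\label{lift}
Every inner map is the component in $\fg_0$ of some $E\in\fg$ with $[D,E]=0$.
\end{proposition}

\textbf{Proof.} By (\ref{chain}),
$$
D(\dv D)=\sum_{i,j}(-1)^{p_j}J_{ij}J_{ji}.
$$
Modulo $[T,T]$ we have $J_{ij}J_{ji}\equiv(-1)^{p_i+p_j+1}J_{ji}J_{ij}$. Exchanging $i$ and $j$ shows that the sum is congruent to its negative. Thus $D$ kills the class of $\dv D$ in $T/[T,T]$.

The Poincar\'e--Birkhoff--Witt symmetrization commutes with all derivations of $L$. Since $[T,T]=[L,T]$, it gives a decomposition compatible with $D$,
$$
T/[T,T]=\prod_m (S^mL)_L .
$$
Let $\tau$ be the component of $\dv D$ in $(S^NL)_L$, so that $D\tau=0$. Its terms have length at least $N$. Its part of length $N$ is $t$, because an element of length $N$ in $S^mL$ with $m<N$ contains a bracket and maps to zero in $S^NV$.

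Extend $f\in V^*$ to $L$ by zero on $[L,L]$, and let $\iota_f:S^mL\to S^{m-1}L$ be contraction with $f$. It commutes with every derivation of $L$ whose image lies in $[L,L]$, in particular with $D$ and with the adjoint action. Hence
$$
\iota_{f_1}\cdots\iota_{f_{N-2}}\tau\in (S^2L)_L
$$
is well defined and is killed by $D$. Its part of length $2$ is $\iota_{f_1}\cdots\iota_{f_{N-2}}t$. Its image under (\ref{ham}) is the required $E$.
\fine

\begin{proposition}\label{kill}
The inner maps commute with $D_1$. They kill $\eta(D)$ for every cocycle $\eta$ with leaves; in particular they kill $t$.
\end{proposition}

\textbf{Proof.} Take $E$ as in Proposition \ref{lift}, and write $E=E_0+E_+$ with $E_+\in\fh$. The component of $[D,E]$ in $\fg_1$ is $[D_1,E_0]$, which gives the first assertion.

For $F\in\fg$, let $X_F$ be the vector field on $\Pi\fh$ given by the adjoint action of $F$. Since $[D,E]=0$, the field $X_E$ vanishes at $D$. Cartan's formula gives
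$$
X_{E_+}\eta=\pm Q(\iota_{E_+}\eta),
$$
and this also vanishes at $D$. Therefore $(X_{E_0}\eta)(D)=0$. By equivariance, this value is $\pm E_0\cdot\eta(D)$.
\fine

Contraction with $t$ defines maps
$$
t^\sharp:S^{N-1}V\to V,\qquad t^\flat:V\to S^{N-1}V .
$$
On $\Pi V$, the map $t^\sharp$ is an even alternating bracket with $N-1$ arguments. By Proposition \ref{kill}, fixing all its arguments but one gives a derivation of the bracket. This is the defining identity of an {\bf $(N-1)$-Lie superalgebra}; for $N=3$ it is the Jacobi identity.

An {\bf ideal} is a graded subspace $I\subset V$ stable under the inner maps. Then $I^\perp$ is an ideal too, and
\begin{equation}\label{ideal}
t(I,I^\perp,V,\dots,V)=0 .
\end{equation}
If $I$ is nondegenerate, it follows that $t=t_I+t_{I^\perp}$, with $t_I\in S^NI$ and $t_{I^\perp}\in S^NI^\perp$. The ideals of $(I,t_I)$ are then ideals of $V$.

\begin{definition}
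A {\bf simple summand} is a nondegenerate minimal nonzero ideal $U$ with $t_U\neq0$.
\end{definition}

\section{A relation for the traces\label{rel}}

\subsection{Sums of squares}

For $\xi\in V_1$ write $\xi^*=\omega(\xi,\cdot)$. Define a product on $V_1$ by
$$
(\xi\zeta)^*(v)=(\xi^*\otimes\zeta^*)(D_1v),
$$
the right-hand side being evaluated without signs. This is the operation $m_2$ on the even part of the algebra. It is commutative because $D_1v\in[V,V]$, and associative because $D_1^2=0$. By Proposition \ref{kill}, the even inner maps act on $V_1$ as derivations of this product.

\begin{proposition}\label{squares}
If $\xi_1,\dots,\xi_N\in V_1$ satisfy $\xi_1^2+\dots+\xi_N^2=0$, then
$$
t(\xi_1,\dots,\xi_N)=0.
$$
\end{proposition}

\textbf{Proof.} Since $N$ is odd, the spin representation provides square matrices $\gamma_1,\dots,\gamma_N$ over $K$ such that $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$ and $\gamma_1\cdots\gamma_N$ is a nonzero scalar. Define a continuous homomorphism of ungraded algebras from $T$ to matrices over $K[[z]]$ by
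$$
\rho(v)=z\sum_a\xi_a^*(v)\gamma_a,\qquad v\in V .
$$
It kills $V_0$, and for $v,w\in V_1$
$$
\rho([v,w])=\rho(vw+wv)=2z^2\sum_a\xi_a^*(v)\xi_a^*(w).
$$
Thus $\rho$ sends the even part of $[V,V]$ to scalars and the odd part to zero. It therefore kills all Lie words of length at least $3$, and
$$
\rho(Dv)=\rho(D_1v)=z^2\Big(\sum_a\xi_a^2\Big)^*(v)=0 .
$$
It follows that $\rho\circ D=0$ on all of $T$.

Consider the block matrix $M$ with blocks $M_{ij}=(-1)^{p_j}\rho(J_{ij})$. Formula (\ref{chain}) now gives $M^2=0$. The ordinary trace of $M$ is therefore zero, that is,
$$
\mathrm{tr}\,\rho(\dv D)=0 .
$$

We compute the coefficient of $z^N$. If an index is repeated in $\gamma_{a_1}\cdots\gamma_{a_N}$, this product is, up to sign, a product of an odd number $r<N$ of distinct $\gamma_a$. It anticommutes with any of the remaining ones, so its trace is zero. Hence, for a constant $c\neq0$,
$$
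\mathrm{tr}\,\rho(v_1\cdots v_N)=c\,z^N\det\big(\xi_a^*(v_b)\big).
$$
The coefficient of $z^N$ in $\mathrm{tr}\,\rho(\dv D)$ is thus a nonzero multiple of $t(\xi_1,\dots,\xi_N)$.
\fine

\subsection{An example}

The following example is not needed for the main theorems. It shows that they do not come from a vanishing of the traces. It uses a summand of a triangular differential module; for such modules see \cite{ABI}.

\begin{proposition}\label{ex}
For every odd $N\geq3$ there is an algebra with $\Tr_N(D)\neq0$.
\end{proposition}

\textbf{Proof.} Call a differential module {\it triangular} if it has a finite homogeneous basis in which the differential is strictly triangular.

Let $\Lambda$ be the exterior algebra on odd variables $x_1,\dots,x_N$, and put $\alpha(x)=x_1\cdots x_N$. With odd variables $\theta_i$ and even variables $u_i$, set
$$
R=\Lambda\otimes\Lambda(\theta_1,\dots,\theta_N)\otimes K[u_1,\dots,u_N]/(u_1^2,\dots,u_N^2).
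$$
Left multiplication by the odd element
$$
s=\alpha(\theta)+\sum_i(x_i-\theta_i)u_i
$$
makes $R$ a differential $\Lambda$-module. It is triangular, since $s$ raises the degree in $\theta$ and $u$.

We have $\alpha(x)-\alpha(\theta)=\sum_i(x_i-\theta_i)a_i$, where the elements
$$
a_i=(-1)^{i-1}\theta_1\cdots\theta_{i-1}x_{i+1}\cdots x_N
$$
are even and have square zero. The substitution $u_i=a_i$ sends $s$ to $\alpha(x)$. Moreover $\pi=\prod_i(x_i-\theta_i)$ satisfies $s\pi=\alpha(x)\pi$. Let $\varphi$ be this substitution, followed by the projection onto $\Lambda\pi$ along the other monomials in the $x_i-\theta_i$. Then $\varphi$ is an idempotent chain endomorphism of $R$ with image $\Lambda\pi$.

Now let $B$ be the free associative algebra on odd generators $x_I$, for $I\in\mathbb{N}^N\setminus\{0\}$, with
$$
dx_I=\sum_{I'+I''=I}x_{I'}x_{I''}.
$$
Each $dx_I$ is a Lie element. This is the cobar complex computing $\mathrm{Ext}(K,K)=\Lambda$ over a polynomial ring in $N$ variables. Sending the generators with $|I|=1$ to the $x_i$, and the others to zero, gives a surjective quasi-isomorphism $B\to\Lambda$.

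Cycles lift along surjective quasi-isomorphisms. So $R$ lifts, one basis element at a time, to a triangular $B$-module. The induced map of endomorphism complexes is again a surjective quasi-isomorphism, and $\varphi$ lifts to a chain endomorphism. Both lifts involve only generators with $|I|\leq m$, for some $m$. We pass to the completed free algebra on these generators.

The lift of $\varphi$ is idempotent modulo the augmentation ideal. Iterating $p\mapsto3p^2-2p^3$ yields an idempotent chain endomorphism lifting $\varphi$. Its image is free of rank one, on a generator $e$ lifting $\pi$. The differential of $e$ is $\beta e$, where $\beta$ is odd, $d\beta=\beta^2$, and $\beta$ maps to $\alpha(x)$ in $\Lambda$.

Let $V'$ be spanned by the $x_I$ with $|I|\leq m$ and one even vector $y$. On its completed free Lie superalgebra put
$$
D'x_I=dx_I,\qquad D'y=\beta\cdot y,
$$
with the adjoint action. Then $D'^2=0$ and $\dv D'=\beta$.

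Finally, take $V=V'\oplus V'^*$ and let $D$ be the cotangent lift of $D'$. This lift is a homomorphism of Lie superalgebras, so $D^2=0$. On $V'^*$ it acts by minus the transposed Jacobian matrix of $D'$, with the antipode applied to the entries. The antipode acts on $S^NV$ by $(-1)^N=-1$. Hence $\Tr_N(D)$ is twice the image of $\beta$ in $S^NV$, and it maps to $2\alpha(x)\neq0$ in $\Lambda$.
\fine

\section{Vanishing on the trace classes\label{main}}

\begin{theorem}\label{van}
The characteristic classes of a finite-dimensional homotopy commutative algebra with scalar product vanish on every trace class. In particular they vanish on all Morita classes and all generalized Morita classes.
\end{theorem}

We first show that a nonzero value produces a simple summand. We then exclude simple summands, for $N=3$ in Lemma \ref{three} and for $N\geq5$ in Lemma \ref{five}.

The next proof follows Dieudonn\'e's argument for splitting an algebra with an invariant form. The symmetry it uses is a counterpart of the restrictions on gluing two classes of rank one found in \cite{CHKV}.

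\begin{proposition}\label{summand}
Let $y\in S^NV$ be killed by all inner maps. If $\langle t,y\rangle\neq0$, then $V$ has a simple summand.
\end{proposition}

\textbf{Proof.} Since $t$ is odd, we may assume that $y$ is odd. Let
$$
b\in S^{N-1}V\otimes S^{N-1}V
$$
be the contraction of one factor of $t$ with one factor of $y$. Consider the polarization operator
$$
e:S^{N-1}V\otimes S^{N-1}V\to S^{N-2}V\otimes S^NV .
$$
Contracting the first factor of $e(b)$ with $N-2$ vectors gives, up to a nonzero constant, the corresponding inner map applied to $y$. So $e(b)=0$.

The operator $e$ is a root vector for the action of $SL_2$ on $S^{2N-2}(V\otimes K^2)$, and $b$ has weight zero. Hence $b$ is invariant under $SL_2$. Applying the Weyl element, we see that exchanging the two factors takes $b$ to $\pm b$. In other words, for homogeneous $p,q\in S^{N-1}V$,
\begin{equation}\label{sym}
\omega(t^\sharp p,y^\sharp q)=\pm\,\omega(t^\sharp q,y^\sharp p).
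\end{equation}

Set $C=y^\sharp\circ t^\flat$. This even endomorphism of $V$ has the following properties.
\begin{itemize}
\item It commutes with the inner maps, since they kill both $t$ and $y$.
\item It is obtained from $b$ by $N-2$ further contractions, so its adjoint is $\pm C$. That adjoint is also $\pm t^\sharp\circ y^\flat$, and therefore $\im C\subset\im t^\sharp$.
\item Its supertrace is a nonzero multiple of $\langle t,y\rangle$, so it is not nilpotent.
\end{itemize}
For large $m$, the subspace $W=\im C^m$ is thus a nonzero ideal contained in $\im t^\sharp$, and $C$ is invertible on it. It is nondegenerate, because $W^\perp=\ker C^m$.

Let $I\subset W$ be an isotropic ideal and take a homogeneous $v\in I$. By (\ref{ideal}), the tensor $q=t^\flat v$ lies in $S^{N-1}I$. Since $I\subset I^\perp$ and $N-1\geq2$, the same formula gives $t^\sharp q=0$. By (\ref{sym}), the vector $Cv=y^\sharp q$ is then orthogonal to $\im t^\sharp$, and so to $W$. But $Cv$ lies in $W$, so $Cv=0$ and $v=0$. Hence $I=0$.

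Choose a minimal nonzero ideal $U\subset W$. The ideal $U\cap U^\perp$ is isotropic, so $U$ is nondegenerate. Finally $t_U\neq0$, because $U\subset\im t^\sharp$.
\fine

\begin{lemma}\label{three}
For $N=3$ there is no simple summand.
\end{lemma}

\textbf{Proof.} Here $\Pi V$ is a Lie superalgebra. Its even part is $V_1$, with bracket normalized by $\omega([a,b],c)=t(a,b,c)$. We claim that $\mathrm{ad}\,h$ is nilpotent on $V_1$ for every $h\in V_1$.

Suppose not. A derivation of a commutative associative algebra kills all idempotents, so the idempotents of $V_1$ are central for its bracket. Every element of $V_1$ is a linear combination of idempotents plus an element which is nilpotent for the product. We may therefore assume that $h$ is nilpotent for the product.

Let $V^\lambda\subset V_1$ be the generalized eigenspaces of $\mathrm{ad}\,h$. Since $\mathrm{ad}\,h$ is a skew derivation, $V^\lambda V^\nu\subset V^{\lambda+\nu}$, and $\omega$ pairs $V^\lambda$ perfectly with $V^{-\lambda}$. Choose an eigenvalue $\lambda\neq0$ such that $2\lambda$ is not an eigenvalue. Then $-2\lambda$ is not one either.

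As $h\in V^0$, multiplication by $h$ is a nilpotent endomorphism of $V^\lambda$. Take a nonzero $a\in V^\lambda$ with $ha=0$. The vector $[h,a]\in V^\lambda$ is nonzero, so $t(h,a,b)\neq0$ for some $b\in V^{-\lambda}$. Moreover $b^2\in V^{-2\lambda}=0$. Now put
$$
\xi_1=h+a,\qquad \xi_2=\sqrt{-1}\,(h-a),\qquad \xi_3=b .
$$
Then $\xi_1^2+\xi_2^2+\xi_3^2=4ha+b^2=0$, whereas
$$
t(\xi_1,\xi_2,\xi_3)=-2\sqrt{-1}\;t(h,a,b)\neq0 .
$$
This contradicts Proposition \ref{squares} and proves the claim.

By Engel's theorem the Lie algebra $V_1$ is nilpotent. In characteristic zero, a finite-dimensional Lie superalgebra with solvable even part is solvable (\cite{Ka}, Proposition 1.3.3). So $\Pi V$ is solvable, and it has no simple nonabelian ideal.
\fine

\begin{lemma}\label{five}
For $N\geq5$ there is no simple summand.
\end{lemma}

\textbf{Proof.} We use the finite-dimensional case of the classification in \cite{CK}. For $m\geq3$, over an algebraically closed field of characteristic zero, the only finite-dimensional simple nonabelian $m$-Lie superalgebra is the vector product algebra. It is purely even and has dimension $m+1$.

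A simple summand $U$ is therefore an $N$-dimensional subspace of $V_1$, and $t_U$ is a volume element of $U$. Consider the inner maps defined by $N-2$ vectors of $U$. They are even, they vanish on $U^\perp$, and they span $\mathfrak{so}(U)$. Thus $\mathfrak{so}(U)$ acts on $V_1$ by derivations of the product, and $V_1$ is the sum of $U$ and a trivial representation.

The traceless symmetric tensors in $U\otimes U$ form an irreducible representation of dimension greater than $N$. It does not occur in $V_1$, so the product vanishes on it.

Take an orthonormal basis $u_1,\dots,u_N$ of $U$, and nonzero scalars $c_i$ with $\sum c_i^2=0$. For $\xi_i=c_iu_i$ the tensor $\sum\xi_i\otimes\xi_i$ is traceless, so $\sum\xi_i^2=0$. But the $\xi_i$ form a basis of $U$, and hence $t(\xi_1,\dots,\xi_N)\neq0$. This contradicts Proposition \ref{squares}.
\fine

\textbf{Proof} of Theorem \ref{van}. The value of $\langle\Tr_N,\eta\rangle$ at $D$ is $\langle t,y\rangle$, with $y=\eta(D)$. By Proposition \ref{kill} the inner maps kill $y$. If the value were nonzero, Proposition \ref{summand} would give a simple summand, which Lemmas \ref{three} and \ref{five} exclude.
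\fine

\section{A conjecture on the remaining classes}

Theorem \ref{van} concerns only trace classes. We expect more, but have no proof.

\begin{conjecture}\label{conj}
For every finite-dimensional homotopy commutative algebra with scalar product, $Z^k_n(D)=0$ whenever $k>0$.
\end{conjecture}

The conjecture holds for odd $k$ by parity, and for $n\leq6$ by Theorem \ref{span} below. It also holds when the parity comes from a $\mathbb{Z}$-grading in which $m_r$ has degree $2-r$ and the scalar product pairs degrees adding up to an even integer $d$. In that case a count of degrees shows that $Z^k_n(D)$ can be nonzero only for $k=d(n-1)$. This never lies in the range $0<k\leq2n-3$.

To go further by our method, one would need an analogue of Proposition \ref{squares} for cocycles with leaves of higher rank, such as those constructed in \cite{CKV}.

\section{The span of the characteristic classes\label{last}}

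\begin{theorem}\label{span}
The characteristic classes of finite-dimensional homotopy commutative algebras with scalar product do not span the even cohomology of the groups $\Out(F_n)$. More precisely:
\begin{enumerate}
\item they span a proper subspace of $H^{4j}(\Out(F_{2j+2}),K)$ whenever $\mu_j\neq0$, in particular for $j=1,2,3$;
\item $Z^k_n(D)=0$ for every algebra, every $k>0$ and every $n\leq6$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} By Theorem \ref{van}, all characteristic classes lie in the annihilator of $\mu_j$. The classes $\mu_1$, $\mu_2$ and $\mu_3$ are nonzero by \cite{M2}, \cite{CV2} and \cite{Gr} respectively. This gives the first statement.

By Ohashi's computation (\cite{Oh}), for $n\leq6$ the only nonzero rational homology groups of positive degree are $H_4(\Out(F_4),\QQ)$ and $H_8(\Out(F_6),\QQ)$, and both have dimension one. They are therefore spanned by $\mu_1$ and $\mu_2$, and the second statement follows.
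\fine

\end{document}
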